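# A Second Moment Proof of Infinite Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan and Crawford showed that the effective model of a strongly disordered XY bilayer on $\mathbb Z^d$, $d\ge3$, orders below a temperature that does not depend on the disorder strength. We give a short proof of their theorem by one second moment estimate on the original lattice. No comparison with a clean model is needed, and no earlier result on long-range order is assumed. The only outside inputs are Menger's theorem and the standard crossing estimate for supercritical percolation. The bound holds for every disorder strength $h>0$ and every pair of sites, and it has the optimal order $h^{-2}$.

## 1. Introduction

### 1.1 Classical XY Model

The XY model on a finite graph $G=(V,E)$ assigns an angle $\theta_x$ to each site. Its Hamiltonian is $-\sum_{e\in E}\cos\nabla_e\theta$, where $\nabla_e\theta=\theta_x-\theta_y$ for a directed edge $e=xy$. On $\mathbb Z^d$ with $d\ge3$, the model has long-range order (LRO) at low temperature [FSS76]. The classical proof uses reflection positivity, which quenched disorder destroys.

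### 1.2 Quenched Disorder

Let $\alpha:\mathbb Z^d\to\{0,\pi\}$ be i.i.d. with $\mathbb P_p[\alpha_x=0]=p$. Yuan and Crawford [YC25] consider two XY layers coupled with strength $h$ through the random phase shift $\alpha$. To describe the regime of large $h$, they introduce the order parameter and effective Hamiltonian

$$
\tau_x=\frac1h\sum_{e\in E:\ e\ni x,\ \nabla_e\alpha\ne0}\cos\nabla_e\theta,
\qquad
\mathcal H^{\rm s}_{G,\alpha,h}=-2\sum_{e\in E:\ \nabla_e\alpha=0}\cos\nabla_e\theta-\frac h2\sum_{x\in V}\tau_x^2 .
\tag{1}
$$

We write $\langle\cdot\rangle^{\rm s}_{G,\alpha,h,\beta}$ for the Gibbs state with weight $\exp(-\beta\mathcal H^{\rm s}_{G,\alpha,h})$. The free limit $G\nearrow\mathbb Z^d$ exists for every $\alpha$ (Sec. 3.2).

### 1.3 Main Results

**Theorem 1.1 (Infinite Stability).** *Let $d\ge3$ and $\min(p,1-p)>p_c^{\rm site}(\mathbb Z^d)$. There are $\beta_0,c_0>0$, depending only on $d$ and $p$, such that for all $h>0$, $\beta\ge\beta_0$ and $x,y\in\mathbb Z^d$,*

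$$
\mathbb E_p\big[\langle\tau_x\tau_y\rangle^{\rm s}_{\mathbb Z^d,\alpha,h,\beta}\big]\ge\frac{c_0}{h^2}.
$$

This contains the main result of Ref. [YC25], Theorem 1.1 there, which is stated for $h\ge h_0$ with a constant depending on $h$ and $\beta$. The order $h^{-2}$ is optimal because $|\tau_x|\le 2d/h$. Our method needs $d\ge3$ and does not address the companion power-law bound in two dimensions.

### 1.4 Background

The proof in Ref. [YC25] follows the work of Dario and Garban [DG25] on the XY model on percolation clusters. It has five stages:

1. Show that the infinite clusters of $\{\alpha=0\}$ and $\{\alpha=\pi\}$ touch.
2. Split edges, duplicate vertices and lengthen paths, to reach a diluted bilayer on a subdivided lattice.
3. Make the dilution independent, using Ref. [LSS97].
4. Remove the dilution by Wells' inequality, which calls for a model with two coupling strengths.
5. Quote LRO for that model from Ref. [DG25], where it is proved by the method of Garban and Spencer [GS22].

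Pei [Pei26] recently gave a convexity argument for comparisons like the one in stage 4. That paper still relies on Ref. [DG25] to reach all supercritical densities.

We apply the method behind stage 5 directly to $\mathcal H^{\rm s}$, and average over $\alpha$ within the same second moment. Stages 2–4 then disappear, and stage 1 shrinks to a local modification near $x$ and $y$.

The tools have known sources, although we prove the versions we use. The estimator in Theorem 4.2 is that of Abbe, Massoulié, Montanari, Sly and Srivastava [AMM+18]. Its application to ferromagnets through Ref. [MMP78] appears in Ref. [GS22], where it is credited to Fröhlich. Random paths with exponential intersection tails in $\mathbb Z^3$ are due to Benjamini, Pemantle and Peres [BPP98]. They combine these paths with a second moment argument of Kesten, Cox and Durrett [CD83], and with coarse graining, to prove transience of percolation clusters. Lemma 3.6 is a variant, pinned at both ends, of the random drift construction of Häggström and Mossel [HM98].

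The closest precedent is a remark in the introduction of Ref. [DG25], based on an observation of Peres. It notes that such paths give another route to LRO on clusters of high density, while the full supercritical range would still need the renormalization of that paper. Yuan and Crawford also remark that one could drop the $1/h$ term and then invoke Ref. [DG25] on each cluster. We use the first half of their suggestion.

## 2. Heuristics

This section is a guide and is not used in the proofs.

Suppose an edge at $x$ is joined to an edge at $y$ by two paths, one in $\{\alpha=0\}$ and one in $\{\alpha=\pi\}$. Summing $\nabla\theta$ out along one path and back along the other gives an angle whose cosine appears in $\tau_x\tau_y$. One such pair yields a lower bound that is exponentially small in its length. An average over many pairs pays only for the edges that two pairs *share*.

We find the pairs inside random chains of large blocks. Two independent chains typically meet in $O(1)$ blocks. Each meeting has two costs, one because the block may be badly connected and one from thermal noise on shared edges. We make the first small by choosing the block size, and then make the second small by choosing $\beta$. Neither choice involves $h$ or the shape of the paths inside a block.

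## 3. Definitions and Preliminaries

### 3.1 Preliminaries

Fix $d,p$ as in Theorem 1.1. Distances and diameters refer to the sup norm $\|\cdot\|$. Let $\Lambda_L=\{-L,\dots,L\}^d$ and $[z]_L=z+\Lambda_L$.

Sites come in two **types**: **occupied** if $\alpha_x=0$ and **vacant** if $\alpha_x=\pi$. Paths are nearest-neighbor and self-avoiding, and may consist of one site. A path has a given type if all its sites do.

A box $[z]_L$ with $L\ge1$ stays connected when any one site is removed. Menger's theorem therefore gives the following.

> **(M)** Any two 2-element subsets of such a box are joined by two vertex-disjoint paths in the box.

### 3.2 General XY Models and the Ginibre Inequality

For finite $V$ and $m\in\mathbb Z^V$, write $m\theta=\sum_xm_x\theta_x$.

**Lemma 3.1** ([Gin70, MMP78]). *Take finitely many $m_j\in\mathbb Z^V$, couplings $0\le J_j'\le J_j$ and phases $\psi_j\in\mathbb R$. Let $\langle\cdot\rangle$ and $\langle\cdot\rangle'$ be the Gibbs states with weights $\exp\sum_jJ_j\cos(m_j\theta)$ and $\exp\sum_jJ_j'\cos(m_j\theta+\psi_j)$. Then for all $m\in\mathbb Z^V$,*

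$$|\langle e^{im\theta}\rangle'|\le\langle\cos m\theta\rangle .$$

*Proof.* It suffices to show that, for every $\psi\in\mathbb R$,

$$
\iint\big[\cos m\theta-\cos(m\theta'+\psi)\big]\exp\sum_j\big[J_j\cos m_j\theta+J_j'\cos(m_j\theta'+\psi_j)\big]\,d\theta\,d\theta'\ge0 .
$$

Substitute $(\theta,\theta')=(u-v,u+v)$. This is a surjective endomorphism of the torus, so it preserves the uniform measure. With $A=m_ju+\psi_j/2$ and $B=m_jv+\psi_j/2$, the $j$-th term in the exponent becomes

$$(J_j+J_j')\cos A\cos B+(J_j-J_j')\sin A\sin B .$$

The prefactor becomes $2\sin(mu+\psi/2)\sin(mv+\psi/2)$. Expanding the exponential gives a uniformly convergent sum of terms $f(u)f(v)$ with $f$ real. Each term integrates to a square. ∎

In particular, $\langle\cos m\theta\rangle$ is nonnegative and nondecreasing in the couplings. By the identity $2\cos A\cos B=\cos(A+B)+\cos(A-B)$, the function $-\beta\mathcal H^{\rm s}_{G,\alpha,h}$ has the form $\sum_jJ_j\cos m_j\theta$ with $J_j\ge0$. Enlarging $G$ only adds terms. Hence $\langle\cos m\theta\rangle^{\rm s}_{G,\alpha,h,\beta}$ increases to a limit as $G\nearrow\mathbb Z^d$. We abbreviate the limiting state to $\langle\cdot\rangle^{\rm s}_\alpha$.

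From now on, fix sites $x,y$ and edges $e_x=xx'$, $e_y=yy'$. Set

$$
F(\alpha)=\mathbf 1\{\nabla_{e_x}\alpha\ne0,\ \nabla_{e_y}\alpha\ne0\}\,\langle\cos\nabla_{e_x}\theta\,\cos\nabla_{e_y}\theta\rangle^{\rm s}_\alpha .
$$

This is one term in the expansion of $h^2\langle\tau_x\tau_y\rangle^{\rm s}_\alpha$, and all the terms are nonnegative. Thus

$$
0\le F(\alpha)\le1,\qquad F(\alpha)\le h^2\langle\tau_x\tau_y\rangle^{\rm s}_\alpha .
\tag{2}
$$

### 3.3 Site Percolation

We use the following classical estimate, which is also an input to Refs. [DG25, YC25].

**Theorem 3.2** ([Pis96, PP96]). *Consider Bernoulli site percolation on $\mathbb Z^d$ with density above $p_c^{\rm site}(\mathbb Z^d)$, restricted to $\Lambda_n$. With probability tending to $1$ as $n\to\infty$, one open cluster touches all faces of $\Lambda_n$ and every other open cluster has diameter at most $n/100$.*

**Definition 3.3.** Given $L\ge1$, the **core** of $z\in\mathbb Z^d$ is $[Lz]_L$, and its **block** is $B_z=[Lz]_{7L}$. A path is **long** if its diameter is at least $L$. The point $z$ is **good** if, for each of the two types,

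- the core contains a long path of that type, and
- any two long paths of that type in $B_z$ are connected by a path of that type in $B_z$.

A finite set $S\subseteq\mathbb Z^d$ is good if all its points are. We write

$$
g(S)=\mathbb P_p[S\text{ is good}],\qquad I(S,S')=\#\{z\in S:\operatorname{dist}(z,S')\le14\}.
$$

Points at distance greater than $14$ have disjoint blocks. Hence sets at distance greater than $14$ are good independently.

**Lemma 3.4.** *For every $q\in(0,1)$ there is $L=L(d,p,q)$ such that, for all finite $S,S'$,*

$$
g(S)>0,\qquad g(S\cup S')\le q^{-I(S,S')}g(S)g(S').
$$

*Proof.* Let $\Delta=|\Lambda_{14}|$. Apply Theorem 3.2 to both types, with $n=L$ and $n=7L$. For large $L$ it gives $\mathbb P_p[z\text{ is not good}]\le(1-q)q^\Delta$. As in the Lovász local lemma [EL75], we show by induction on $|S|$ that

$$
g(S\cup\{z\})\ge q\,g(S)\quad\text{for all }z .
\tag{3}
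$$

Let $S_0=S\setminus[z]_{14}$. Restore the at most $\Delta$ points of $S\setminus S_0$ one at a time. Each is added to a set smaller than $S$, so the induction hypothesis gives $g(S)\ge q^\Delta g(S_0)$. For empty $S$ this bound is trivial. By independence,

$$
g(S)-g(S\cup\{z\})\le\mathbb P_p[z\text{ is not good}]\,g(S_0)\le(1-q)g(S).
$$

This proves Eq. (3), and hence $g(S)\ge q^{|S|}>0$.

Now let $S_1$ be $S$ with the points counted by $I(S,S')$ removed. Independence gives $g(S\cup S')\le g(S_1)g(S')$, and Eq. (3) gives $g(S_1)\le q^{-I(S,S')}g(S)$. ∎

### 3.4 Random Chains

**Definition 3.5.** A **chain** from $a$ to $b$ is a sequence $\gamma=(\gamma_0,\dots,\gamma_N)$ in $\mathbb Z^d$ with $\gamma_0=a$, $\gamma_N=b$ and $\|\gamma_{t+1}-\gamma_t\|\le6$. We also regard $\gamma$ as a set.

**Lemma 3.6.** *There is an absolute constant $\kappa\in(1,2)$ with the following property. For all $a,b\in\mathbb Z^d$, $d\ge3$, some finitely supported probability measure $\mu$ on chains from $a$ to $b$ satisfies*

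$$
\sum_{\gamma,\gamma'}\mu(\gamma)\mu(\gamma')\,\kappa^{I(\gamma,\gamma')}\le4 .
$$

*Proof.* If $a=b$, use the one-point chain. Otherwise let $N=\|b-a\|$, and assume by symmetry that $|b_1-a_1|=N$. For integers $j\ge0$ and $k\ge1$ with $(k+1)2^j\le N$, define the tent function

$$T_{j,k}(t)=2^{2j/3}\max\big(0,\,1-|2^{-j}t-k|\big).$$

Let $U_{j,k}$ be independent and uniform on the square $\{0\}\times[0,1]^2\times\{0\}^{d-3}$. Let $\mu$ be the law of

$$
\gamma_t=\Big\lfloor a+\frac tN(b-a)+\sum_{j,k}T_{j,k}(t)\,U_{j,k}\Big\rfloor,\qquad t=0,\dots,N,
$$

where each coordinate is rounded down. The tents vanish at $0$ and $N$. For fixed $j$, the sum over $k$ interpolates linearly, with mesh $2^j$, between points of a square of side $2^{2j/3}$. It is therefore $2^{-j/3}$-Lipschitz. Since $1+\sum_{j\ge0}2^{-j/3}<6$, the sequence $\gamma$ is a chain from $a$ to $b$.

Let $\gamma'$ be an independent copy, and set $X_t=\mathbf 1\{\|\gamma_t-\gamma_t'\|\le98\}$. If $\|\gamma_t-\gamma'_s\|\le14$, then comparing first coordinates gives $|t-s|\le14$. In that case $\|\gamma_t-\gamma'_t\|\le14+6\cdot14=98$. Hence $I(\gamma,\gamma')\le\sum_{t=0}^NX_t$.

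Take $0\le s<t\le N$ with $r=\min(t-s,N-t)\ge2$. Choose $j$ with $r/4<2^j\le r/2$, and $k$ with $|2^{-j}t-k|\le1/2$. The tent $T_{j,k}$ is supported in $[s,N]$, so it belongs to our family, and $T_{j,k}(t)\ge\frac12(r/4)^{2/3}$.

Condition on $\gamma'$ and on all the variables defining $\gamma$ except $U_{j,k}$. This determines $X_0,\dots,X_s$. The event $X_t=1$ then confines $T_{j,k}(t)U_{j,k}$ to a square of side $197$. Its conditional probability is thus at most $Cr^{-4/3}$, with $C$ an absolute constant. Each value of $r$ arises from at most two $t$, and at most three $t$ have $r<2$. Therefore

$$
\sum_{t>s}\mathbf E[X_t\mid X_0,\dots,X_s]\le K:=3+2C\sum_{r\ge2}r^{-4/3}<\infty .
$$

We finish with Khas'minskii's expansion. Summing over the last index repeatedly gives $\sum_{0<t_1<\dots<t_n}\mathbf E[X_{t_1}\cdots X_{t_n}]\le K^n$. With $\kappa=1+1/(2K)$,

$$
\mathbf E\,\kappa^{I(\gamma,\gamma')}\le\kappa\,\mathbf E\prod_{t=1}^N\Big(1+\frac{X_t}{2K}\Big)\le\kappa\sum_{n\ge0}2^{-n}\le4 .\qquad ∎
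$$

## 4. Correlations of $\mathcal H^{\rm s}$ are lower bounded by a second moment

**Definition 4.1.** A **link** of $\alpha$ is a pair of paths from $\{x,x'\}$ to $\{y,y'\}$, one occupied and one vacant. We write $|\ell|$ for the number of edges of a link $\ell$, and $|\ell\cap\ell'|$ for the number of edges two links share.

Let $\omega$ be an angle with density proportional to $e^{2\beta\cos\omega}$, and put $\lambda=\mathbf E\,e^{\pm i\omega}=\mathbf E\cos\omega$. Then $0<\lambda<1$, and $\lambda\to1$ as $\beta\to\infty$.

**Theorem 4.2.** *Fix $\alpha$ and $h,\beta>0$. For links $\ell_1,\dots,\ell_n$ of $\alpha$, not necessarily distinct, and weights $w_i\ge0$,*

$$
\sum_iw_i\le2F(\alpha)\Big(\sum_{i,j}w_iw_j\,\lambda^{-2|\ell_i\cap\ell_j|}\Big)^{1/2}.
\tag{4}
$$

*Proof.* The two paths of a link are disjoint, so one starts at $x$ and the other at $x'$. Direct the first away from $x$ and the second toward $x'$. For an antisymmetric function $Y$ on directed edges, let $Y(\ell)$ be its sum along $\ell$. By telescoping, $\nabla\theta(\ell)$ is one of the two linear forms

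$$m_\pm\theta=\nabla_{e_x}\theta\pm\nabla_{e_y}\theta .$$

If a link exists, then $e_x$ and $e_y$ both join sites of opposite types, and so

$$\langle\cos m_+\theta\rangle^{\rm s}_\alpha+\langle\cos m_-\theta\rangle^{\rm s}_\alpha=2F(\alpha).$$

Passing to a subfamily of links can only decrease the double sum in Eq. (4). It therefore suffices to treat links with a common form $m\in\{m_+,m_-\}$, and to prove Eq. (4) with $\langle\cos m\theta\rangle^{\rm s}_\alpha$ in place of $2F(\alpha)$.

Let $\Lambda$ be a box containing $e_x$, $e_y$ and the links. Let $E_0$ be the set of its edges with $\nabla_e\alpha=0$, each given a direction. On an auxiliary probability space, take independent uniform angles $(\theta_v)_{v\in\Lambda}$ and, independently, i.i.d. copies $(\omega_e)_{e\in E_0}$ of $\omega$. Set

$$Y_e=\nabla_e\theta+\omega_e\pmod{2\pi},$$

and extend $Y$ and $\omega$ antisymmetrically to the reversed edges.

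Given $Y$, the density of $\theta$ is proportional to $\exp\big(2\beta\sum_{e\in E_0}\cos(\nabla_e\theta-Y_e)\big)$. This is the weight $\exp(-\beta\mathcal H^{\rm s}_{\Lambda,\alpha,h})$ with phases inserted and with the couplings from the second sum in Eq. (1) set to zero. By Lemma 3.1,

$$
\big|\mathbf E[e^{im\theta}\mid Y]\big|\le\langle\cos m\theta\rangle^{\rm s}_{\Lambda,\alpha,h,\beta}\le\langle\cos m\theta\rangle^{\rm s}_\alpha .
\tag{5}
$$

Consider the following function of $Y$:

$$
R=\sum_jw_j\lambda^{-|\ell_j|}e^{-iY(\ell_j)}=e^{-im\theta}\sum_jw_j\lambda^{-|\ell_j|}e^{-i\omega(\ell_j)} .
$$

We have $\mathbf E\,e^{-i\omega(\ell)}=\lambda^{|\ell|}$. Conditioning on $Y$ and using Eq. (5) therefore gives

$$
\sum_jw_j=\mathbf E[Re^{im\theta}]\le\langle\cos m\theta\rangle^{\rm s}_\alpha\,\big(\mathbf E|R|^2\big)^{1/2}.
$$

Finally, $\mathbf E\,e^{i\omega(\ell)-i\omega(\ell')}$ factorizes over edges. An edge in exactly one of $\ell,\ell'$ contributes $\lambda$, and any other edge contributes a factor of modulus at most $1$. The product thus has modulus at most $\lambda^{|\ell|+|\ell'|-2|\ell\cap\ell'|}$. Hence $\mathbf E|R|^2$ is at most the double sum in Eq. (4). ∎

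We next obtain links from good chains by changing $\alpha$ near $x$ and $y$. Choose $a,b\in\mathbb Z^d$ whose cores contain $x,y$ respectively, and let

$$D=[x]_{5L}\cup[y]_{5L}\subseteq B_a\cup B_b .$$

For $\eta\in\{0,\pi\}^D$, let $\alpha^\eta$ equal $\eta$ on $D$ and $\alpha$ elsewhere. For a chain $\gamma$, let $B_\gamma=\bigcup_{z\in\gamma}B_z$.

**Lemma 4.3.** *If a chain $\gamma$ from $a$ to $b$ is good for $\alpha$, then for some $\eta$ the configuration $\alpha^\eta$ has a link contained in $B_\gamma$.*

*Proof.* If $\|x-y\|\le4L$, use (M) to join $\{x,x'\}$ to $\{y,y'\}$ by two disjoint paths in $[x]_{5L}$. Let $\eta$ make one occupied and the other vacant.

Otherwise the boxes $[x]_{2L}$ and $[y]_{2L}$ are disjoint, and they contain the cores of $a$ and $b$. Fix a type, and choose a long path of that type in each core along $\gamma$. The cores of $\gamma_t$ and $\gamma_{t+1}$ both lie in $B_{\gamma_t}$, so consecutive paths are connected there. Thus $B_\gamma$ contains a path of each type from $[x]_{2L}$ to $[y]_{2L}$.

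Take a shortest such path of each type. These two paths are disjoint and meet the two boxes only at their endpoints. By (M), they extend disjointly inside $[x]_{2L}$ to $\{x,x'\}$, and inside $[y]_{2L}$ to $\{y,y'\}$. Let $\eta$ give each extension the type of the path it extends, and agree with $\alpha$ on the rest of $D$. ∎

*Proof of Theorem 1.1.* Take $\kappa$ from Lemma 3.6, put $q=\kappa^{-1/2}$, and take $L$ from Lemma 3.4. Then choose $\beta_0$ so that

$$\lambda^{2|\Lambda_{7L}|}\ge q\quad\text{for all }\beta\ge\beta_0 .$$

These choices depend only on $d$ and $p$. Fix $h>0$ and $\beta\ge\beta_0$.

Let $\mu$ be the measure on chains from $a$ to $b$ given by Lemma 3.6. Define the following functions of $\alpha$:

$$
w_\gamma=\mu(\gamma)\frac{\mathbf 1\{\gamma\text{ is good}\}}{g(\gamma)},\qquad
M=\sum_\gamma w_\gamma,\qquad
Q=\sum_{\gamma,\gamma'}w_\gamma w_{\gamma'}\,q^{-I(\gamma,\gamma')}.
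$$

By Lemmas 3.4 and 3.6,

$$
\mathbb E_pM=1,\qquad \mathbb E_pQ\le\sum_{\gamma,\gamma'}\mu(\gamma)\mu(\gamma')\,q^{-2I(\gamma,\gamma')}\le4 .
\tag{6}
$$

Fix $\alpha$. For each good chain $\gamma$, use Lemma 4.3 to choose $\eta_\gamma$ and a link $\ell_\gamma\subseteq B_\gamma$ of $\alpha^{\eta_\gamma}$. The set $B_\gamma\cap B_{\gamma'}$ is covered by $I(\gamma,\gamma')$ blocks, and at most one directed edge of a link leaves any site. Hence

$$
|\ell_\gamma\cap\ell_{\gamma'}|\le|\Lambda_{7L}|\,I(\gamma,\gamma'),\qquad\text{so}\qquad \lambda^{-2|\ell_\gamma\cap\ell_{\gamma'}|}\le q^{-I(\gamma,\gamma')}.
$$

For each $\eta$, apply Theorem 4.2 in the configuration $\alpha^\eta$ to the links with $\eta_\gamma=\eta$, using the weights $w_\gamma$. Summing over $\eta$ gives

$$
M\le2\sqrt Q\,\Phi,\qquad\text{where }\Phi=\sum_{\eta}F(\alpha^\eta)\le2^{|D|}.
\tag{7}
$$

Let $\rho=\min(p,1-p)$. Since the sites are independent,

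$$
\mathbb E_pF=\sum_\eta\mathbb P_p[\alpha|_D=\eta]\;\mathbb E_pF(\alpha^\eta)\ge\rho^{|D|}\,\mathbb E_p\Phi .
$$

Combining this with Eqs. (6) and (7) and the Cauchy–Schwarz inequality,

$$
1=(\mathbb E_pM)^2\le4\,\mathbb E_p[Q]\,\mathbb E_p[\Phi^2]\le16\cdot2^{|D|}\,\mathbb E_p\Phi\le16\,(2/\rho)^{|D|}\,\mathbb E_pF .
$$

Since $|D|\le2|\Lambda_{5L}|$, Eq. (2) gives the theorem with $c_0=\frac1{16}(\rho/2)^{2|\Lambda_{5L}|}$. ∎

## References

[AMM+18] E. Abbe, L. Massoulié, A. Montanari, A. Sly and N. Srivastava. Group synchronization on grids. *Math. Stat. Learn.* 1 (2018). arXiv:1706.08561.

[BPP98] I. Benjamini, R. Pemantle and Y. Peres. Unpredictable paths and percolation. *Ann. Probab.* 26 (1998), 1198–1211.

[CD83] J. T. Cox and R. Durrett. Oriented percolation in dimensions $d\ge4$: bounds and asymptotic formulas. *Math. Proc. Cambridge Philos. Soc.* 93 (1983), 151–162.

[DG25] P. Dario and C. Garban. Phase transitions for the XY model in non-uniformly elliptic and Poisson-Voronoi environments. arXiv:2311.16546.

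[EL75] P. Erdős and L. Lovász. Problems and results on 3-chromatic hypergraphs and some related questions. In *Infinite and Finite Sets*, North-Holland (1975), 609–627.

[FSS76] J. Fröhlich, B. Simon and T. Spencer. Infrared bounds, phase transitions and continuous symmetry breaking. *Comm. Math. Phys.* 50 (1976), 79–95.

[Gin70] J. Ginibre. General formulation of Griffiths' inequalities. *Comm. Math. Phys.* 16 (1970), 310–328.

[GS22] C. Garban and T. Spencer. Continuous symmetry breaking along the Nishimori line. *J. Math. Phys.* 63 (2022). arXiv:2109.01617.

[HM98] O. Häggström and E. Mossel. Nearest-neighbor walks with low predictability profile and percolation in $2+\varepsilon$ dimensions. *Ann. Probab.* 26 (1998), 1212–1231.

[LSS97] T. M. Liggett, R. H. Schonmann and A. M. Stacey. Domination by product measures. *Ann. Probab.* 25 (1997), 71–95.

[MMP78] A. Messager, S. Miracle-Solé and C.-E. Pfister. Correlation inequalities and uniqueness of the equilibrium state for the plane rotator ferromagnetic model. *Comm. Math. Phys.* 58 (1978), 19–29.

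[Pei26] Y. R. Pei. Correlation comparisons and critical curves for disordered XY models. arXiv:2609.14201.

[Pis96] A. Pisztora. Surface order large deviations for Ising, Potts and percolation models. *Probab. Theory Related Fields* 104 (1996), 427–466.

[PP96] M. D. Penrose and A. Pisztora. Large deviations for discrete and continuous percolation. *Adv. Appl. Probab.* 28 (1996), 29–52.

[YC25] A. C. Yuan and N. Crawford. Infinite stability in disordered systems. arXiv:2504.11532.
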